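\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,url}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\DeclareMathOperator{\av}{av}
\DeclareMathOperator{\At}{At}
\allowdisplaybreaks

\title[The 4-point Atiyah determinant]{A Short Proof of the Conjectures\\
on the 4-Point Atiyah Determinant}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{51K05; 51P99}
\keywords{Atiyah determinant; Atiyah--Sutcliffe conjectures}

\begin{document}

\begin{abstract}
We deduce Conjectures~II and~III of Atiyah and Sutcliffe for four points in
Euclidean space from the Eastwood--Norbury formula by a short hand calculation.
Both follow from one lower bound for the real part of the determinant in terms
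of the four faces of the tetrahedron.
\end{abstract}

\maketitle

\section{Introduction}

To $n$ distinct points $P_1,\dots,P_n$ of $\mathbb R^3$, Atiyah~\cite{A}
attached a complex number $\At(P_1,\dots,P_n)$, motivated by a question of Berry
and Robbins~\cite{BR} about spin and statistics. Write $r_{ij}$ for the distance
between $P_i$ and $P_j$. Atiyah conjectured the first of the following
statements, and Atiyah and Sutcliffe~\cite{AS} added the two stronger ones:
\begin{alignat*}{2}
&\text{(I)}\quad && \At(P_1,\dots,P_n)\neq0,\\
&\text{(II)}\quad && |\At(P_1,\dots,P_n)|\geq\prod_{i<j}(2r_{ij}),\\
&\text{(III)}\quad && |\At(P_1,\dots,P_n)|^{n-2}\geq
 \prod_{k=1}^n|\At(P_1,\dots,P_{k-1},P_{k+1},\dots,P_n)|.
\end{alignat*}

For $n=4$, Eastwood and Norbury~\cite{EN} found a formula for $\Re\At$ and used
it to prove~I; a different proof of~I is due to Malkoun~\cite{M}.
Conjectures~II and~III were verified for special configurations
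in~\cite{SU,MP} (see also~\cite{B}), and for all configurations of four points
by Bou Khuzam and Johnson~\cite{BJ}. Their proof rests on two identities of
degree~$12$, with $64$ and $120$ symmetrized terms, which are checked in Maple.
At about the same time Svrtan~\cite{S} presented a proof based on a positive
parametrization of the six distances. As far as we are aware, it too ends in a
computer expansion.

In this paper we prove II and III for $n=4$ by a calculation in degree~$6$ which
is short enough to be written out. Like both earlier proofs, we start from the
Eastwood--Norbury formula. It was originally obtained with Maple, and Svrtan has
since derived it by hand (see~\cite{S} and the account in~\cite{M}). It is the
only fact about the 4-point determinant that we quote.

Several ingredients come from earlier work. The idea of writing the distances in
terms of nonnegative parameters is Svrtan's~\cite{S}, and the parameters we use
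are the familiar edge lengths of the tight span of a four-point metric
space~\cite{D}. Multiples of the squared volume are split off in~\cite{SU,BJ}.
The use of face angles in the Eastwood--Norbury formula, and the grouping of the
faces into two pairs for the inequality of arithmetic and geometric means,
appear in the work of Mazur and Petrenko~\cite{MP}. What we add is the closed
form~\eqref{eq:K}, whose positivity is almost visible, and the estimate in
Section~\ref{sec:III}, which brings Conjecture~III down to degree~$6$.

We recall the definition of the determinant. Identify $\mathbb R^3$ with
$\mathbb R\times\mathbb C$. For $i<j$ choose $(z_{ij},w_{ij})\in\mathbb C^2$ with
\[
P_j-P_i=\big(\tfrac12(|z_{ij}|^2-|w_{ij}|^2),\,z_{ij}\overline{w}_{ij}\big),
\]
and put $(z_{ji},w_{ji})=(-\overline{w}_{ij},\overline{z}_{ij})$. Then $\At$ is
the determinant of the matrix whose $i$th column lists the coefficients of
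$1,\zeta,\dots,\zeta^{n-1}$ in $\prod_{j\neq i}(z_{ij}+w_{ij}\zeta)$. It depends
neither on the choices nor on the order of the points. For two points it equals
$2r_{12}$. For a triangle with sides $x$, $y$, $z$ one has~\cite[Section~1]{EN}
\begin{equation}\label{eq:three}
\At=8xyz+d_3(x,y,z),\qquad d_3(x,y,z)=(y+z-x)(z+x-y)(x+y-z).
\end{equation}

\section{The case of four points}

Let $P_1,\dots,P_4$ be distinct points, let $V$ be the volume of the (possibly
degenerate) tetrahedron they span, and put $p=\prod_{i<j}r_{ij}$. From now on
$\At$ stands for $\At(P_1,\dots,P_4)$. The formula of Eastwood and
Norbury~\cite[Section~2]{EN} reads
\begin{equation}\label{eq:EN}
\begin{split}
\Re\At={}&64p-4d_3(r_{12}r_{34},r_{13}r_{24},r_{14}r_{23})+288V^2\\
&+12\av\big[r_{14}\big((r_{24}+r_{34})^2-r_{23}^2\big)\,
 d_3(r_{12},r_{13},r_{23})\big],
\end{split}
\end{equation}
where $\av$ is the average over the $24$ relabelings of the points.

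Let $R_i$ be the product of the three edges at $P_i$, and let $8\tau_i$ be the
value of $d_3$ on the sides of the face opposite $P_i$. Put
\[
\varepsilon_i=\frac{R_i\tau_i}{p}\geq0,\qquad
N_i=\frac{R_i}{2}\big(1+\text{the sum of the cosines of the three face angles at }P_i\big).
\]
By~\eqref{eq:three}, the face opposite $P_i$ has determinant
$8(p/R_i)(1+\varepsilon_i)$. Since $R_1R_2R_3R_4=p^2$, the two conjectures
become
\[
\text{(II)}\quad|\At|\geq64p,\qquad\qquad
\text{(III)}\quad|\At|^2\geq(64p)^2\prod_{i=1}^4(1+\varepsilon_i).
\]

The last term of~\eqref{eq:EN} is a sum of twelve products, one for each face
angle. By the law of cosines,
$r_{14}((r_{24}+r_{34})^2-r_{23}^2)=2R_4(1+\cos\angle P_2P_4P_3)$. The three
angles at $P_i$ therefore contribute $4(R_i+N_i)\cdot8\tau_i$, and we obtain
\begin{equation}\label{eq:split}
\Re\At=64p+32p\sum_i\varepsilon_i+864V^2+32K,
\end{equation}
where
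\begin{equation}\label{eq:defK}
K=\sum_iN_i\tau_i-\tfrac18d_3(r_{12}r_{34},r_{13}r_{24},r_{14}r_{23})-18V^2.
\end{equation}
We will show that $K\geq0$, which gives~II, and then that
$2K\geq p(\varepsilon_1+\varepsilon_3)(\varepsilon_2+\varepsilon_4)$, which
gives~III.

\section{A parametrization of the distances}

Label the points so that $r_{13}+r_{24}$ is the largest of the three sums of
opposite edges. With indices taken modulo~$4$, define
\begin{gather*}
t_i=\tfrac12(r_{i-1,i}+r_{i,i+1}-r_{i-1,i+1}),\\
b=\tfrac12(r_{13}+r_{24}-r_{14}-r_{23}),\qquad
c=\tfrac12(r_{13}+r_{24}-r_{12}-r_{34}).
\end{gather*}
These six numbers are nonnegative, and with $m=b+c$ we have
\begin{alignat*}{3}
r_{12}&=t_1+t_2+b,\qquad & r_{14}&=t_1+t_4+c,\qquad & r_{13}&=t_1+t_3+m,\\
r_{34}&=t_3+t_4+b, & r_{23}&=t_2+t_3+c, & r_{24}&=t_2+t_4+m.
\end{alignat*}
Let $e_1,\dots,e_4$ be the elementary symmetric polynomials in $t_1,\dots,t_4$,
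let $\hat t_i=\prod_{j\neq i}t_j$, and put
\[
L=e_1+m,\qquad X=t_1t_4+t_2t_3,\qquad Y=t_1t_2+t_3t_4,\qquad Z=t_1t_3+t_2t_4.
\]
The relabelings $(12)(34)$, $(13)(24)$ and $(14)(23)$ permute the $t_i$
accordingly and fix $b$, $c$, $X$, $Y$, $Z$. The relabeling $(24)$ interchanges
$t_2$ with $t_4$, $b$ with $c$, and $X$ with $Y$.

The face opposite $P_i$ has semiperimeter $L-t_i$. Subtracting its three sides
and multiplying, we get
\begin{equation}\label{eq:tau}
\begin{alignedat}{2}
\tau_1&=t_3(t_4+b)(t_2+c),\qquad & \tau_2&=t_4(t_3+b)(t_1+c),\\
\tau_3&=t_1(t_2+b)(t_4+c), & \tau_4&=t_2(t_1+b)(t_3+c).
\end{alignedat}
\end{equation}
The products $r_{12}r_{34}$, $r_{14}r_{23}$ and $r_{13}r_{24}$ are the pairwise
sums of $Z-bc$, $X+bL$ and $Y+cL$. Hence
\begin{equation}\label{eq:cross}
\tfrac18d_3(r_{12}r_{34},r_{13}r_{24},r_{14}r_{23})=(Z-bc)(X+bL)(Y+cL).
\end{equation}
The remaining quantities in~\eqref{eq:defK} are equally simple.

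\begin{lemma}
We have
\begin{align}
N_i&=L(2t_i^2+2mt_i+bc)+e_3-2\hat t_i,\label{eq:N}\\
9V^2&=4e_4(e_2+mL-bc)-(e_3-bcL)^2.\label{eq:V}
\end{align}
\end{lemma}

\begin{proof}
By symmetry we may work at $P_1$. Write $t=t_1$ and
\[
h=(t+b)(t+c),\qquad k=L(t+m)+t_2t_3+t_2t_4+t_3t_4.
\]
Let $\gamma_j$ be the cosine of the angle at $P_1$ in the face opposite $P_j$.
In a triangle with sides $x$, $y$, $z$ and semiperimeter $s$, the angle $\theta$
opposite $z$ satisfies $xy(1+\cos\theta)=2s(s-z)$. Thus
\begin{equation}\label{eq:cos}
\begin{aligned}
r_{12}r_{14}(1+\gamma_3)&=2t(L-t_3),\\
r_{12}r_{13}(1+\gamma_4)&=2(t+b)(L-t_4),\\
r_{13}r_{14}(1+\gamma_2)&=2(t+c)(L-t_2),
\end{aligned}
\end{equation}
and so $N_1=t\,r_{13}(L-t_3)+(t+b)r_{14}(L-t_4)+(t+c)r_{12}(L-t_2)-R_1$. Here
\begin{align*}
r_{13}(L-t_3)&=L(t+m)+t_3(t_2+t_4),\\
r_{14}(L-t_4)&=L(t+c)+t_4(t_2+t_3+b),\\
r_{12}(L-t_2)&=L(t+b)+t_2(t_3+t_4+c),\\
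R_1&=Lh+t_2(t+c)(t_3+c)+t_4(t+b)(t_3+b)+t_2t_4(t+m+t_3).
\end{align*}
Substitution gives $N_1=Lh-\hat t_1+tk$. This is~\eqref{eq:N}, because
$t(t_2t_3+t_2t_4+t_3t_4)=e_3-\hat t_1$.

The Gram determinant of the three edges at $P_1$ is
\[
36V^2=R_1^2\Big(1-\sum\gamma_j^2+2\prod\gamma_j\Big)
=2R_1^2\prod(1+\gamma_j)-4N_1^2.
\]
Using~\eqref{eq:cos} and $(L-t_2)(L-t_3)(L-t_4)=Lk-\hat t_1$, we find
\[
9V^2=4th(Lk-\hat t_1)-(Lh-\hat t_1+tk)^2=4t\hat t_1(k-h)-(Lh-\hat t_1-tk)^2.
\]
Since $k-h=e_2+mL-bc$ and $Lh-\hat t_1-tk=bcL-e_3$, this is~\eqref{eq:V}.
\end{proof}

\section{Proof of Conjecture II for four points}

Define the nonnegative quantity
\[
H=(2e_1+6m)e_4+m^2e_3+Z(bY+cX)+bc(bX+cY).
\]

\begin{theorem}\label{thm:K}
We have $K\geq\frac12LH+2b^2c^2L^2$.
\end{theorem}

\begin{proof}
Each $\tau_i$ in~\eqref{eq:tau} expands into four terms; for instance
$\tau_1=\hat t_1+bt_2t_3+ct_3t_4+bct_3$. Collecting the coefficients of $1$,
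$b$, $c$ and $bc$ gives
\begin{align*}
\textstyle\sum\tau_i&=e_3+2(bX+cY)+bce_1,\\
\textstyle\sum t_i\tau_i&=4e_4+me_3+2bcZ,\\
\textstyle\sum t_i^2\tau_i&=e_1e_4+Z(bY+cX)+bc(e_1Z-e_3),\\
\textstyle\sum\hat t_i\tau_i&=e_3^2-2e_2e_4+e_3(bX+cY)-me_1e_4+bcXY.
\end{align*}
Put $g=e_3^2-4e_2e_4$, and note that
$XYZ=e_4\sum t_i^2+\sum\hat t_i^{\,2}=g+e_1^2e_4$. By~\eqref{eq:N},
\eqref{eq:cross} and~\eqref{eq:V}, the three ingredients of $K$ are
\begin{align*}
\textstyle\sum N_i\tau_i={}&-g+(2e_1^2+12me_1+8m^2)e_4+(2m^2L-mbc)e_3+2LZ(bY+cX)\\
&+bc\big[2LZ(e_1+2m)+2L(bX+cY)-2XY\big]+b^2c^2Le_1,\\[3pt]
\tfrac18d_3={}&g+e_1^2e_4+LZ(bY+cX)+bc\big[L^2Z-L(bY+cX)-XY\big]-b^2c^2L^2,\\[3pt]
9V^2={}&-g+4(mL-bc)e_4+2bcLe_3-b^2c^2L^2.
\end{align*}
From the first expression subtract the second and twice the third. The term $g$
cancels (this is the reason for the coefficient $18$ in~\eqref{eq:defK}), and
what remains is
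\begin{equation}\label{eq:K}
\begin{split}
K={}&(e_1^2+4me_1+8bc)e_4+2(b^2+c^2)Le_3-bc(me_3+XY)+LZ(bY+cX)\\
&+bcL\big[Z(e_1+3m)+2(bX+cY)+bY+cX\big]+b^2c^2L(e_1+3L).
\end{split}
\end{equation}

Only the third term is negative. Since $e_1e_3=XY+YZ+ZX+4e_4\geq XY$, we have
$me_3+XY\leq Le_3$. Also $Le_3\geq e_1e_3\geq16e_4$ by the inequality of
arithmetic and geometric means. So the second and third terms together are at
least
\[
(2b^2+2c^2-bc)Le_3\geq\tfrac34m^2Le_3\geq\tfrac12m^2Le_3+3m^2e_4.
\]
As $e_1^2+4me_1+3m^2=L(e_1+3m)$, discarding nonnegative terms in~\eqref{eq:K}
leaves
\[
K\geq L\big[(e_1+3m)e_4+\tfrac12m^2e_3+Z(bY+cX)+bc(bX+cY)\big]+2b^2c^2L^2,
\]
and the bracket is at least $\frac12H$.
\end{proof}

\begin{corollary}
Any four distinct points satisfy $|\At|\geq\Re\At\geq64p$. Thus
Conjecture~{\rm II} holds for $n=4$.
\end{corollary}

\begin{proof}
By Theorem~\ref{thm:K}, every term on the right of~\eqref{eq:split} is
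nonnegative.
\end{proof}

\section{Proof of Conjecture III for four points}\label{sec:III}

\begin{theorem}\label{thm:main}
Let four distinct points be labeled so that $r_{13}+r_{24}$ is the largest sum
of opposite edges. Then
\begin{equation}\label{eq:main}
\Re\At\geq64p\Big(1+\frac{\varepsilon_1+\varepsilon_3}2\Big)
\Big(1+\frac{\varepsilon_2+\varepsilon_4}2\Big)+864V^2+64b^2c^2L^2.
\end{equation}
Consequently Conjecture~{\rm III} holds for $n=4$, even with $\Re\At$ in place
of $|\At|$.
\end{theorem}

\begin{proof}
By~\eqref{eq:split} and Theorem~\ref{thm:K}, inequality~\eqref{eq:main} follows
once we show that
\begin{equation}\label{eq:faces}
p(\varepsilon_1+\varepsilon_3)(\varepsilon_2+\varepsilon_4)\leq LH.
\end{equation}
We have $R_1R_2=p\,r_{12}/r_{34}$, $t_3+b\leq r_{34}$ and $t_4+b\leq L$.
So~\eqref{eq:tau} gives
\[
p\,\varepsilon_1\varepsilon_2=\frac{r_{12}}{r_{34}}\,\tau_1\tau_2
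\leq L\,t_3t_4(t_1+c)(t_2+c)(t_1+t_2+b).
\]
Add to this the corresponding bound for $p\,\varepsilon_3\varepsilon_4$,
obtained by the relabeling $(13)(24)$. Using
\[
t_3t_4(t_1+t_2)+t_1t_2(t_3+t_4)=e_3,\qquad
t_3t_4(t_1+t_2)^2+t_1t_2(t_3+t_4)^2=XZ+4e_4,
\]
we obtain
\[
p(\varepsilon_1\varepsilon_2+\varepsilon_3\varepsilon_4)
\leq L\big[(e_1+2b+4c)e_4+cme_3+cXZ+bc^2Y\big].
\]
The relabeling $(24)$ turns this into
\[
p(\varepsilon_1\varepsilon_4+\varepsilon_2\varepsilon_3)
\leq L\big[(e_1+2c+4b)e_4+bme_3+bYZ+b^2cX\big].
\]
The sum of the last two inequalities is exactly~\eqref{eq:faces}.

Finally,
$1+\frac12(\varepsilon_i+\varepsilon_j)\geq\sqrt{(1+\varepsilon_i)(1+\varepsilon_j)}$.
Hence~\eqref{eq:main} yields
\[
|\At|^2\geq(\Re\At)^2\geq(64p)^2\prod_{i=1}^4(1+\varepsilon_i),
\]
which is Conjecture~III.
\end{proof}

\begin{remark}
Theorem~\ref{thm:main} also contains the refined inequalities $m_4\geq0$ and
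$M_4\geq0$ of~\cite{BJ}. In the notation of that paper, $z_4=144V^2$, the product
of the four face determinants is called $P_4$, and $v_4$ is the product of the
three differences between the sums of opposite edges. Thus
$v_4^2=64b^2c^2(b-c)^2\leq64b^2c^2L^2$, and~\eqref{eq:main} gives
\[
64p+m_4=\Re\At-4z_4-v_4^2\geq\sqrt{P_4}\geq64p.
\]
Therefore $m_4\geq0$ and $M_4=(64p+m_4)^2+32p(4z_4+v_4^2)-P_4\geq0$. These are
polynomial inequalities in the $r_{ij}$, so by continuity they persist when some
of the points coincide.
\end{remark}

\end{document}
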